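# A short proof of convergence to the friendly giant for the infinite heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurençot and Stinner proved that, for nonnegative nonzero solutions of $u_t=\Delta_\infty u$ with zero Dirichlet data, $\sqrt t\,u(t)$ converges uniformly to the unique positive solution of $-\Delta_\infty f=f/2$ that vanishes on the boundary. We give a short proof in which uniform convergence comes from comparing two rescalings of $u$ with each other. It needs no half-relaxed limits, no equicontinuity estimates, no Barenblatt solutions and no propagation of positivity for the evolution.

## 1. The theorem and its earlier proofs

Write $\Delta_\infty u=\langle D^2u\,\nabla u,\nabla u\rangle$ and $u(t)=u(t,\cdot)$. Let $\Omega\subset\mathbb R^N$ be bounded, open and connected, and consider

$$
u_t=\Delta_\infty u\ \text{ in }(0,\infty)\times\Omega,\qquad u=0\ \text{ on }[0,\infty)\times\partial\Omega,\qquad u(0)=u_0. \tag{1}
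$$

For $u_0\in C(\overline\Omega)$ vanishing on $\partial\Omega$, this problem has a unique viscosity solution $u\in C([0,\infty)\times\overline\Omega)$. This was proved in [2] under a uniform exterior sphere condition, and in [9] without it.

**Theorem.** *Let $u$ be the viscosity solution of (1), with $u_0\ge0$ and $u_0\not\equiv0$. Then the problem*

$$
-\Delta_\infty f=\frac f2\ \text{ in }\Omega,\qquad f>0\ \text{ in }\Omega,\qquad f=0\ \text{ on }\partial\Omega \tag{2}
$$

*has exactly one viscosity solution $f\in C(\overline\Omega)$. Moreover, $\sqrt t\,u(t)\le f$ for all $t>0$, and*

$$
\lim_{t\to\infty}\|\sqrt t\,u(t)-f\|_{L^\infty(\Omega)}=0 .
$$

This contains Theorem 1.2 and Corollary 1.3 of Laurençot and Stinner [7], who assume the exterior sphere condition.

### Previous results

Akagi, Juutinen and Kajikiya [1] showed that $\|u(t)\|_\infty$ is comparable to $(1+t)^{-1/2}$. The proof in [7] starts from this estimate and from the Bénilan–Crandall monotonicity of $\sqrt t\,u(t)$ [4]. It then has four parts:

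1. eventual positivity of $u$ on compact subsets of $\Omega$, using Barenblatt solutions;
2. boundary estimates, using barriers on annuli around exterior balls;
3. a comparison theorem for semicontinuous sub- and supersolutions of (2);
4. the method of half-relaxed limits, which combines the first three.

Portilheiro and Vázquez [9, Theorems 1.3 and 6.3] proved convergence on arbitrary bounded domains and for a family of homogeneous operators. They also use monotonicity. For the continuity of the limit they rely on modulus of continuity estimates for equations with a source term, which they obtain by regularisation and barriers.

### What is new

The contribution is the proof. To my knowledge, two of its features are new for this problem.

* **Uniform convergence follows from one comparison of $u$ with itself** (Step 3). The comparison gives an explicit error bound before the limit is known to be continuous or to solve any equation. It replaces parts 3 and 4 above, and the regularity estimates of [9].
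* **The argument runs on the set where $u$ eventually becomes positive**, without knowing that this set is $\Omega$. So part 1 is not needed. Positivity of the limit is checked at the end with one stationary test function.

The decay estimate of [1] is not used either: a one-line barrier replaces both it and part 2. The only results quoted in the proof are the standard comparison and stability theorems for continuous viscosity solutions.

The other ingredients are known ideas, which we prove where they are used. Step 1 is the argument of [4]. Comparison with time-shifted separable solutions goes back to Aronson and Peletier [3], and its use with an additive error in Lemma 2 follows [7]. Barriers centred at a boundary point appear in [9]. Step 5 is the strong minimum principle for $\infty$-superharmonic functions; see [5, 8].

## 2. Comparison and scaling

Let $G\subset\mathbb R^N$ be bounded and open. A *subsolution in $G$* is a function $w\in C([0,\infty)\times\overline G)$ with $w_t\le\Delta_\infty w$ in $(0,\infty)\times G$ in the viscosity sense. Supersolutions and solutions are defined likewise. The operator $-\langle Xp,p\rangle$ is continuous, degenerate elliptic and independent of $x$, so the following general facts apply.

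**Comparison** [6, Theorem 8.2]. Let $w$ be a subsolution and $W$ a supersolution in $G$. If $w\le0\le W$ on $[0,\infty)\times\partial G$ and $w(0)\le W(0)$, then $w\le W$. No regularity of $\partial G$ is required.

**Stability** [6, Section 6]. A uniform limit of solutions is a solution.

We also use three elementary observations.

**(a)** If $g(x)=\psi(r)$ with $r=|x-z|$ and $\psi$ smooth, then $\Delta_\infty g=\psi'(r)^2\psi''(r)$ for $r>0$.

**(b)** A function $g\in C(\overline G)$ is a viscosity sub- or supersolution of $-\Delta_\infty g=g/2$ if and only if $(1+t)^{-1/2}g$ is, respectively, a sub- or supersolution in $G$.

Indeed, $a(t)=(1+t)^{-1/2}$ satisfies $a'=-a^3/2$. If a test function $\varphi$ touches $ag$ at $(t_0,x_0)$, then $\chi=\varphi(t_0,\cdot)/a(t_0)$ touches $g$ at $x_0$ from the same side. At the contact point $\varphi_t=a'g$, so $\varphi_t-\Delta_\infty\varphi=a^3(-\Delta_\infty\chi-g/2)$. Conversely, every test function $\chi$ for $g$ arises in this way, from $\varphi=a\chi$.

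**(c)** Let $g,h\in C(\overline G)$, $g\ge0$ and $\varepsilon>0$. If $g>0$ on the compact set $\{h\ge\varepsilon\}$, then $h\le\lambda g+\varepsilon$ on $\overline G$ for some $\lambda>0$. Take for $\lambda$ any positive upper bound of $h/g$ on that set.

The proof of the theorem rests on three applications of the next inequality.

**Lemma 1.** *Let $w$ be a subsolution and $W$ a supersolution in $G$, with $w\le0\le W$ on $[0,\infty)\times\partial G$. Let $\lambda>0$ and $\varepsilon\ge0$. If $w(0)\le\lambda W(0)+\varepsilon$, then*

$$
w(t)\le\lambda W(\lambda^2t)+\varepsilon\qquad\text{for all }t\ge0 .
$$

*Proof.* Since $\Delta_\infty$ is homogeneous of degree 3, the function $\lambda W(\lambda^2t,x)$ is a supersolution. Compare it with the subsolution $w-\varepsilon$. ∎

**Lemma 2.** *Let $g\in C(\overline G)$ satisfy $g>0$ and, in the viscosity sense, $-\Delta_\infty g\ge g/2$ in $G$. Let $w$ be a subsolution in $G$ that vanishes on $[0,\infty)\times\partial G$. Then $\sqrt t\,w(t)\le g$ for all $t>0$.*

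*Proof.* Given $\varepsilon>0$, observation (c) gives $\lambda$ with $w(0)\le\lambda g+\varepsilon$. By (b), Lemma 1 applies with $W=(1+t)^{-1/2}g$, so

$$
w(t)\le\lambda(1+\lambda^2t)^{-1/2}g+\varepsilon\le t^{-1/2}g+\varepsilon .
$$

Let $\varepsilon\to0$. ∎

## 3. Proof of the theorem

Comparison with $0$ gives $u\ge0$. Put $v(t)=\sqrt t\,u(t)$.

### Step 1. Monotonicity

For $\lambda\ge1$ we have $u_0\le\lambda u_0$. Lemma 1 gives $u(t)\le\lambda u(\lambda^2t)$, that is, $v(t)\le v(\lambda^2t)$. Hence $v(t)$ increases pointwise to a function $f:\overline\Omega\to[0,\infty]$. The set

$$
P=\{f>0\}=\bigcup_{t>0}\{u(t)>0\}
$$

is an increasing union of open subsets of $\Omega$. It is nonempty because $u$ is continuous and $u_0\not\equiv0$. At all times, $u$ vanishes on $\overline\Omega\setminus P$, and in particular on $\partial P$.

### Step 2. An upper bound

Let $D=\operatorname{diam}\Omega$ and $A=e^{3D/2}$. For $z\in\partial P$, put $g(x)=A(1-e^{-|x-z|})$. In $P$ this function is smooth and positive, and by (a),

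$$
-\Delta_\infty g=A^3e^{-3|x-z|}\ge A\ge g/2 .
$$

Lemma 2 with $G=P$ and $w=u$ gives $f(x)\le g(x)\le A|x-z|$ for $x\in P$. Minimising over $z$, and recalling that $f=0$ off $P$, we obtain

$$
f\le h:=A\operatorname{dist}(\cdot,\mathbb R^N\setminus P)\le AD\qquad\text{on }\overline\Omega. \tag{3}
$$

### Step 3. Uniform convergence

Fix $\varepsilon>0$. The set $\{h\ge\varepsilon\}$ is a compact subset of $P$, so by Step 1 it lies in $\{u(\tau)>0\}$ for some $\tau>0$. By (c), there is $\lambda>0$ with

$$
h\le\lambda u(\tau)+\varepsilon\qquad\text{on }\overline\Omega. \tag{4}
$$

For $s>0$, the rescaled function

$$
w_s(t)=\sqrt s\,u(s+st)=(1+t)^{-1/2}\,v(s+st)
$$

is a solution in $\Omega$ that vanishes on $\partial\Omega$. By (3) and (4), $w_s(0)=v(s)\le\lambda u(\tau)+\varepsilon$. Lemma 1 with $W(t)=u(\tau+t)$ gives, for $t>0$,

$$
(1+t)^{-1/2}\,v(s+st)\ \le\ \lambda u(\tau+\lambda^2t)+\varepsilon\ \le\ t^{-1/2}\,v(\tau+\lambda^2t)+\varepsilon .
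$$

The right side does not depend on $s$. Let $s\to\infty$ at each point of $\overline\Omega$, and multiply by $\sqrt t$:

$$
\Big(\frac t{1+t}\Big)^{1/2}f\ \le\ v(\tau+\lambda^2t)+\varepsilon\sqrt t. \tag{5}
$$

Choose $t=1/\varepsilon$. The factor on the left is then $(1+\varepsilon)^{-1/2}\ge1-\varepsilon$. Using (3) and the monotonicity of $v$, we conclude that

$$
0\le f-v(T)\le AD\,\varepsilon+\sqrt\varepsilon\quad\text{on }\overline\Omega,\qquad\text{for all }T\ge\tau+\lambda^2/\varepsilon .
$$

Thus $v(T)\to f$ uniformly. In particular, $f\in C(\overline\Omega)$ and $f=0$ on $\partial\Omega$.

### Step 4. The equation for the limit

By Step 3, the solutions $w_s$ converge to $(1+t)^{-1/2}f$ uniformly on $[0,\infty)\times\overline\Omega$ as $s\to\infty$. By stability and (b), $f$ is a viscosity solution of $-\Delta_\infty f=f/2$ in $\Omega$.

### Step 5. Positivity

Let $y\in P$ and $R=\operatorname{dist}(y,\partial\Omega)$. On the closed ball $\overline B(y,R)$, put

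$$
\varphi(x)=f(y)\big(1-|x-y|/R\big)^2 .
$$

Then $f-\varphi\ge0$ at the centre and on the sphere. A negative minimum of $f-\varphi$ would therefore occur at a point $x$ with $0<|x-y|<R$. There $\varphi$ is smooth, so Step 4 would give $-\Delta_\infty\varphi(x)\ge f(x)/2\ge0$. But $\Delta_\infty\varphi(x)>0$ by (a). Hence $f\ge\varphi>0$ in $B(y,R)$.

So $P$ contains $B(y,\operatorname{dist}(y,\partial\Omega))$ whenever it contains $y$. Every $x\in\Omega\cap\overline P$ lies in such a ball, as we see by taking $y\in P$ close to $x$. Thus the nonempty open set $P$ is closed in $\Omega$. By connectedness $P=\Omega$, and $f$ solves (2).

### Step 6. Uniqueness

Let $f_1,f_2\in C(\overline\Omega)$ solve (2). By (b), Lemma 2 applies with $w=(1+t)^{-1/2}f_1$ and $g=f_2$. It gives $\sqrt{t/(1+t)}\,f_1\le f_2$ for all $t>0$, so $f_1\le f_2$. By symmetry, $f_1=f_2$. ∎

## 4. Remarks

**Why Step 3 works.** Inequality (4) has a possibly huge factor $\lambda$ and a small additive error $\varepsilon$. Homogeneity turns the factor into a change of time, so it affects only how long one must wait. The error becomes $\varepsilon\sqrt t$ in (5), independently of $\lambda$. Any choice with $1\ll t\ll\varepsilon^{-2}$ therefore makes both losses in (5) small.

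**Former inputs become consequences.** Uniform convergence to a positive limit implies both the decay rate $t^{-1/2}$ of [1] and the eventual positivity of $u$ on compact subsets of $\Omega$ [7, Lemma 3.2].

**Other homogeneities.** The same proof covers the operators $L_mu=|\nabla u|^{m-3}\Delta_\infty u$, $m>1$, studied in [9]. They extend continuously by $0$ where $\nabla u=0$, so comparison and stability still apply. Put $\alpha=1/(m-1)$ and make the following changes.

* The radial formula is $|\psi'|^{m-1}\psi''$, and the scaling is $\lambda W(\lambda^{m-1}t)$.
* Take $v=t^\alpha u$ and $w_s(t)=s^\alpha u(s+st)$. The limit equation is $-L_mf=\alpha f$.
* In Step 2, choose $A^{m-1}=\alpha e^{mD}$.
* Inequality (5) becomes $(t/(1+t))^\alpha f\le v(\tau+\lambda^{m-1}t)+\varepsilon t^\alpha$. Choose $t^\alpha=\varepsilon^{-1/2}$.
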